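# Existence and location of the Friedel transition in an XY model with $n$-fold interlayer coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a stack of XY planes coupled by $\cos n(\varphi_i-\varphi_{i+z})$. Simulations have suggested that for $n>2$ the planes can lose their mutual coherence while each remains coherent. We prove that at weak interlayer coupling such a phase exists exactly when $n\ge3$. Its correlations decay algebraically within a plane and faster than any power across the planes, and its perpendicular helicity modulus vanishes. The phase occurs when the exponent $\eta$ of an isolated plane satisfies $n^2\eta>2$. For $n^2\eta<2$, interlayer correlations decay no faster than a power, however weak the coupling. The decoupling temperature is thus fixed by $n^2\eta=2$, and not by the previously proposed condition $n^2\eta=1$.

---

A superfluid film below its Berezinskii–Kosterlitz–Thouless temperature has algebraically decaying correlations but no order parameter [1,2]. Friedel [3] proposed that a layered superconductor might reach such a state through a transition at which the layers decouple. For the ordinary Josephson coupling, both analytical arguments [4] and simulations [5,6] speak against this.

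Dzierzawa, Zamora, Baeriswyl and Bagnoud [5] therefore studied an interlayer coupling with $n$ equivalent minima. Their simulations showed a separate decoupling transition for $n=3,4$, but not for $n=2$. From the divergence of a perturbative coefficient they placed it at $n^2\eta=1$, where $\eta$ is the correlation exponent of an isolated plane. Renormalization-group power counting [7,8] points instead to $n^2\eta=2$. To our knowledge, neither the existence of the intermediate phase nor either criterion has been proved.

In this Letter we prove that at weak coupling the intermediate phase exists exactly for $n\ge3$, and that it ends at $n^2\eta=2$. We first exclude decoupling for $n^2\eta<2$. We then construct the decoupled phase for $n^2\eta>2$, with infinitely many layers and the full cosine interaction.

The question belongs to the wider problem of sliding phases. These have been predicted for layers with gradient couplings [8], where their existence is disputed [9], and for random stacks [10]. The present model is translation invariant and has only nearest-neighbour couplings. Our construction is related in spirit to the multiscale analyses of the Coulomb gas [2,11], but it uses correlation inequalities in place of a Gaussian reference measure. It also borrows the island decomposition of sparse noise from Gács [12] and the complex shift from McBryan and Spencer [13].

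We consider angles $\varphi_x$ at the sites $x=(x_\parallel,x_3)$ of the cubic lattice, with weight

$$\exp\Big\{\beta\sum_{x}\sum_{\mu=1,2}\cos(\varphi_x-\varphi_{x+e_\mu})+\kappa\sum_x\cos n(\varphi_x-\varphi_{x+e_3})\Big\}.\tag{1}$$

In the notation of Ref. [5], $\beta=J_\parallel/T$ and $\kappa=J_\perp/(n^2T)$. On a periodic cube of even side $N$, let $Z(u)$ be the partition function with $u$ added to every angle difference in one direction. The corresponding helicity modulus, $\Upsilon_\parallel$ or $\Upsilon_\perp$, is $-N^{-3}\partial_u^2\log Z$ at $u=0$. We write $G_q(x)$ for $\langle\cos q(\varphi_0-\varphi_x)\rangle$ in any limit of these cubes. The $n$-state order parameter $\Psi^2$ is the average of $G_n(x)$ over all $x$.

We need some facts about an isolated plane. Let $g(x)$ be its correlation $\langle\cos(\varphi_0-\varphi_x)\rangle$ in the limit of free boxes. Consider a square cell of side $\ell$ with zero boundary angles, omitting the bonds along its boundary. Let $Z_\ell(u)$ be its partition function with a twist $u_e$ on each bond, and define the stiffness

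$$\rho_\ell=-\ell^{-2}\,\partial_s^2\log Z_\ell(s\,dx_1)\big|_{s=0},\tag{2}$$

where $dx_1$ is the unit twist on the bonds in direction 1. We use the following results.

- There is $\beta_{KT}\in(0,\infty)$ such that $g$ decays exponentially for $\beta<\beta_{KT}$, while $g(x)\ge1/(8|x|)$ for $\beta\ge\beta_{KT}$. Also $g(x)\ge g((|x_1|+|x_2|)e_1)$ [14].
- The limit $\rho=\lim_\ell\rho_\ell$ exists, and $\rho(\beta_{KT})=2/\pi$. Whenever $\rho>0$,
$$g(re_1)=r^{-\eta+o(1)},\qquad \eta=1/(2\pi\rho).\tag{3}$$
These are results of Ref. [15], whose dual height coefficient $a_\ell$ equals $4\pi^2\rho_\ell$.
- $\partial_\beta\rho_\ell\ge\rho_\ell^2/\beta^2$ [16]. Hence $\eta$ decreases strictly on $[\beta_{KT},\infty)$, starting from $1/4$. It tends to zero as $\beta\to\infty$ [2].

Our results are as follows.

**(A)** If $\beta<\beta_{KT}$ and $\kappa$ is small enough, then $G_1$ decays exponentially.

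**(B)** If $\beta\ge\beta_{KT}$ and $n^2\eta<2$, then for every $\kappa>0$

$$G_n(le_3)\ge l^{-n^2\eta/(2-n^2\eta)-o(1)}\qquad(l\to\infty).\tag{4}$$

If $n^2\eta<1$, then $\Psi^2>0$ for every $\kappa>0$.

**(C)** Let $\beta\ge\beta_{KT}$, $n^2\eta>2$ and $\varepsilon>0$. There are $\kappa_0,c,C>0$ such that, for $0<\kappa\le\kappa_0$ and $q\in\{1,n\}$,

$$c|x|^{-q^2\eta-\varepsilon}\le G_q(x)\le C|x|^{-q^2\eta+\varepsilon}\qquad(x_3=0,\ x\ne0),\tag{5}$$

$$G_q(x)\le Ce^{-|x_3|^c}\quad\text{for all }x,\qquad \Upsilon_\perp\le Ce^{-\sqrt N}.\tag{6}$$

The modulus $\Upsilon_\parallel$ is at least that of an isolated $N\times N$ plane, and $\langle e^{in\varphi_0}\rangle=0$ in every Gibbs state. For each $n\ge3$, the condition $n^2\eta>2$ holds on an interval $[\beta_{KT},\beta_n^*)$ with $\beta_n^*>\beta_{KT}$.

We begin with the inequalities on which the proofs rest. Call a measure *ferromagnetic* if its weight is $\exp\sum_aJ_a\cos(m_a\cdot\varphi)$, with $J_a\ge0$ and integer vectors $m_a$. We allow $J_a=\infty$, which imposes the constraint $m_a\cdot\varphi=0$ modulo $2\pi$. Two standard facts hold.

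- Ginibre's inequality: $\langle\cos m\cdot\varphi\rangle$ is nonnegative and increases with every $J_a$ [17].
- The comparison inequality: if phases are inserted in the cosines, $|\langle e^{im\cdot\varphi}\rangle|$ is at most its value without phases [18].

By the second fact, $\partial_\kappa\log[Z(u)/Z(0)]\le0$ for a twist parallel to the layers. This proves the statement about $\Upsilon_\parallel$. The two facts together give the following device.

**Thinning.** *Multiply a ferromagnetic weight by factors $F_i$ with $|F_i-1|\le\epsilon\le1/2$, each depending only on a given family of integer linear forms in $\varphi$. Then $\langle\cos m\cdot\varphi\rangle$ is at most its average over the following random system. Each $F_i$ is deleted and, independently with probability $2\epsilon$, its forms are constrained to vanish.*

To see this, write $F_i=(1-\epsilon)+w_i$ with $w_i\ge0$ and expand the product. Let $\omega$ be the set of indices for which $w_i$ is chosen. Given $\varphi$, the indices enter $\omega$ independently, with probabilities $w_i/F_i\le2\epsilon$. Given $\omega$ and the values of its forms, the measure is a translate of the constrained ferromagnetic measure with phases inserted. The correlation is therefore at most that of the constrained system. This bound increases with $\omega$, which proves the claim.

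We also need the XY form of an inequality of Regev and Stephens-Davidowitz [19]. Write two independent copies of a planar system as $\phi+\chi$ and $\phi-\chi$. Their joint weight $\exp\{2\beta\sum_e\cos\nabla_e\phi\,\cos\nabla_e\chi\}$ is a positive semidefinite kernel. Twists $u,v$ in the two copies shift $\nabla\phi$ and $\nabla\chi$ by $(u\pm v)/2$. Charges $u,v$ insert the factors $e^{i(u+v)\cdot\phi}$ and $e^{i(u-v)\cdot\chi}$. In either case the Cauchy–Schwarz inequality gives

$$W(u)^2W(v)^2\le W(u+v)W(u-v),\tag{7}$$

where $W(u)=Z_\ell(u)/Z_\ell(0)$ for twists and $W(u)=\langle\cos u\cdot\varphi\rangle$ for charges.

For charges, (7) bounds the second difference of $q\mapsto-\log W(qv)$ by $-2\log W(v)$. Hence $W(qv)\ge W(v)^{q^2}$. With Ginibre's inequality and (3), we obtain for $\beta\ge\beta_{KT}$ and all $\kappa\ge0$

$$G_q(x)\ge g(x)^{q^2}\ge|x|^{-q^2\eta-o(1)}\qquad(x_3=0).\tag{8}$$

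This is the lower bound in (5).

For twists, letting $v\to0$ in (7) shows that the Hessian of $-\log Z_\ell$ at any $u$ is at most its Hessian $Q$ at zero. Since $Z_\ell$ is entire, periodic and positive at real arguments, Taylor expansion gives

$$|Z_\ell(u+iv)|\le Z_\ell(u)\exp\{\tfrac12Q(v)+C_\ell|v|^3\}\tag{9}$$

for small real $v$, uniformly in real $u$. For a constant gradient $v$ of slope $p$, the symmetry of the square gives $Q(v)=\ell^2\rho_\ell|p|^2$.

We now prove (A). By thinning, $G_1$ is at most the average correlation of an ordinary XY model whose interlayer couplings are infinite with probability $4\kappa$ and zero otherwise. Call the correlation of this model $D$.

Let $S$ be the bonds of the cube of radius $L$ about $x$, let $S'$ be the other bonds, and let $y$ lie outside the cube. Subscripts will indicate which bonds are retained. The Lieb–Rivasseau inequality [20] states that $D(x,y)\le\sum_{u\in\partial S}D_S(x,u)D(u,y)$. Applying it once more, starting from $y$, gives

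$$D(x,y)\le\sum_{u,v\in\partial S}D_S(x,u)\,D_{S'}(v,y).$$

The two factors are independent, and $D_{S'}\le D$. If $S$ has no infinite coupling, then $D_S(x,u)\le Ce^{-cL}$. Therefore

$$\mathbb E D(x,y)\le CL^4(e^{-cL}+L^3\kappa)\max_{v\in\partial S}\mathbb E D(v,y).$$

Choose $L$ large and then $\kappa$ small, so that the prefactor is at most $1/2$. Iteration proves (A).

We turn to (B). Put $s_x=e^{in\varphi_x}$. For real coefficients $c_x$ we claim the infrared bound

$$\Big\langle\Big|\sum_xc_x(s_x-s_{x+e_\mu})\Big|^2\Big\rangle\le C_\mu\sum_xc_x^2.\tag{10}$$

For $\mu=3$ the coupling is bilinear in $s$, and (10) is the usual Gaussian domination bound [21], with $C_3=2/\kappa$. The parallel directions need a separate argument.

Let $w$ be the operator with kernel $e^{\beta\cos(\theta-\theta')}$. Its eigenvalues are the Bessel functions $I_k(\beta)>0$. Let $a$ be a real antisymmetric operator on finitely many Fourier modes. On each bond $e$ in direction $\mu$, replace $w$ by $w^{1/2}e^{c_ea}w^{1/2}$. This inserts orthogonal operators between the positive transfer matrices in that direction. By Hölder's inequality for traces, the partition function cannot increase. At second order in $c$ this says

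$$\sum_{e\ne e'}c_ec_{e'}\langle b_eb_{e'}\rangle\le\sum_ec_e^2\langle d_e\rangle,$$

where $b$ and $d$ are the kernels of $w^{1/2}aw^{1/2}$ and $w^{1/2}a^{\mathsf T}aw^{1/2}$, divided pointwise by the kernel of $w$.

Let $f$ be multiplication by $\cos n\theta$ or $\sin n\theta$, and take for $a$ the Fourier truncations of $w^{-1/2}[f,w]w^{-1/2}$. Then $b$ converges uniformly to $f(\theta)-f(\theta')$. Moreover,

$$|d|\le C\sum_k\frac{(I_{k-n}+I_k+I_{k+n})^2}{I_k}<\infty,$$

because $I_k(\beta)\sim(\beta/2)^k/k!$. Adding the bounded diagonal terms proves (10).

Now let $S_l$ be the average of $s_x$ over an $L\times L$ square in layer $l$. By (8), $\langle|S_0|^2\rangle\ge L^{-n^2\eta-o(1)}$. By (10), $\langle|S_0-S_l|^2\rangle\le2l/(\kappa L^2)$. The perpendicular transfer matrix is positive semidefinite, so $G_n(x_\parallel,l)$ is a positive definite function of $x_\parallel$ and is largest at $x_\parallel=0$. Thus

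$$G_n(le_3)\ge\mathrm{Re}\langle S_0\bar S_l\rangle\ge L^{-n^2\eta-o(1)}-\frac{l}{\kappa L^2}.$$

Taking $L=\lceil l^{1/(2-n^2\eta)+\delta}\rceil$ with $\delta>0$ arbitrarily small gives (4).

The three bounds (10) also show that the Fourier transform of $G_n$ consists of an atom $\Psi^2$ at the origin and a density at most $C/|k|^2$. Let $\hat\chi$ be the transform of the normalized indicator of the square. Integrating over $k_3$, and splitting the remaining integral at $|k_\parallel|=1/L$, we get

$$\langle|S_0|^2\rangle\le\Psi^2+C\int\frac{|\hat\chi(k_\parallel)|^2}{|k_\parallel|}\,d^2k_\parallel\le\Psi^2+\frac CL.$$

For $n^2\eta<1$ this forces $\Psi^2>0$, which completes (B). The same conclusion holds for $n=2$ at $\beta_{KT}$, since there $g(re_1)$ is of order $r^{-1/4}(\log r)^{1/8}$ [22].

We come to the main result, (C). The upper bounds will use only the existence of one cell size $\ell$ with

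$$\bar\rho_\ell:=\rho_\ell+\beta/\ell<n^2/4\pi.\tag{11}$$

If $n^2\eta>2$, this holds for all large $\ell$.

Call a set of sites *rigid* if $\varphi$ is constant on its intersection with each layer. Call it *locked* if, in addition, $n\varphi$ is constant on the whole set. Both are ferromagnetic constraints. Thinning replaces the interlayer coupling by rare locks. Seen through the annuli that surround it, an isolated lock is again a weak coupling, and it can be thinned again. Each such step leaves behind a rigid inclusion, which stiffens the layers slightly. We must control both effects on all scales.

Fix $\sigma$ with $2/n^2<\sigma<1/(2\pi\bar\rho_\ell)$. Put $\alpha=n^2\sigma/2-1>0$ and fix $0<\gamma<\alpha/(16+4\alpha)$. Starting from a large integer $r_0$, define

$$r_{k+1}=\lceil r_k^{1+\gamma}\rceil,\qquad\Lambda_k=r_{k+1}/r_k,\qquad h_k=100^k.$$

For fixed $a,b>0$, the sum $\sum_kh_k^a\Lambda_k^{-b}$ tends to zero as $r_0\to\infty$. During the construction, constants $C$ do not depend on $k$ or $r_0$. We write $\|\cdot\|$ for the maximum norm in the plane, and measure the radius of a square in this norm.

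**Annulus bound.** *In a single plane, let the square $\|x\|\le31r_k$ be rigid with angle $\theta$. Let the contour $\|x\|=R$ be rigid with angle $\psi$, where $r_{k+1}/2\le R\le r_{k+1}$. For each $j<k$, allow further rigid sets, each contained in one of a family of squares of radius $31r_j$ whose centres are more than $10r_{j+1}$ apart. If $r_0$ is large enough, then $A(m)=\langle\cos m(\theta-\psi)\rangle$ satisfies*

$$\sum_{|m|\ge q}A(m)\le\Lambda_k^{-q^2\sigma/2}\qquad(1\le q\le n).\tag{12}$$

To prove this, let $R_1=100r_k$, $R_2=r_{k+1}/4$ and $\Delta=\log(R_2/R_1)$. Put

$$f(x)=\min\{\Delta,\log^+(R_2/|x|)\}.$$

We first flatten $f$ on the inclusions. Near each centre $z$ of level $j$, set

$$\Phi_j(x)=z+\zeta(\|x-z\|/r_j)\,(x-z),$$

where $\zeta$ vanishes on $[0,40]$ and rises linearly to $1$ at $80$. Elsewhere let $\Phi_j$ be the identity. This map is 3-Lipschitz and moves points by at most $80r_j$. Hence $\Phi_{j-1}\circ\dots\circ\Phi_0$ moves points by at most $r_j$. It follows that

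$$\tilde f=f\circ\Phi_{k-1}\circ\dots\circ\Phi_0$$

is constant on every inclusion, equals $\Delta$ on the inner square, and vanishes on the contour. Its gradient is supported in $R_1/2\le|x|\le2R_2$.

Let $U_j$ be the union of the squares of radius $100r_j$ about the centres of level $j$. Tile the plane by $\ell$-cells, assigning to each cell its interior bonds and its bottom and left sides. On a cell that meets no $U_j$, we have $\tilde f=f$. On any other cell, $|\nabla\tilde f|\le C3^j/|x|$, where $j$ is the highest level that the cell meets.

In each dyadic ring of radius at least $r_k$, the cells meeting $U_j$ fill a fraction at most $C\Lambda_j^{-2}$. Their total contribution to $\sum_e|\nabla_e\tilde f|^2$ is therefore at most

$$C\Delta\sum_j9^j\Lambda_j^{-2}=o(\Delta),$$

uniformly in $k$ as $r_0\to\infty$. The remaining cells that meet the circles $|x|=R_1$ or $|x|=R_2$ contribute $O(1)$. Call a cell *regular* if it lies between these circles and meets no $U_j$.

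For $m>0$, shift $\varphi$ to $\varphi+it\tilde f$, with $t=q/(2\pi\bar\rho_\ell)$. This respects all the constraints. Integrate the interior angles of the regular cells before taking absolute values, and apply (9) to them; their boundary angles act as real twists. Every other bond costs a factor at most $\exp\{\beta(\cosh t\nabla_e\tilde f-1)\}$, and all gradients are small.

A regular cell at $x$, with its two sides, contributes $\frac12t^2\ell^2\bar\rho_\ell|x|^{-2}+O(|x|^{-3})$ to the exponent. The other cells contribute $o(\Delta)$ in total. Since $A$ is even,

$$A(m)\le\exp\{-|m|t\Delta+\pi t^2\bar\rho_\ell\Delta+o(\Delta)\},$$

with an error independent of $m$. At $|m|=q$ the exponent is $-q^2\Delta/(4\pi\bar\rho_\ell)+o(\Delta)$. Summing the geometric series and using $\Delta=\log(\Lambda_k/400)$ proves (12).

We next define the random positions of the locks and inclusions. Put

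$$d_k(x,y)=\max\{\|x_\parallel-y_\parallel\|/r_k,\ |x_3-y_3|/h_k\},$$

so that $d_{k+1}\le d_k/100$. Let $B_k(y,t)$ be the closed $d_k$-ball of radius $t$ about $y$, and call $B_k(y)=B_k(y,1)$ a box of level $k$. We work either on $\mathbb Z^3$ or with period $N$ in the parallel directions. In the second case we use only levels with $r_k\le N/100$.

Let $\mathcal R_0=\mathcal L_0$ contain each site independently with probability $4\kappa$. Suppose that $\mathcal R_k\supset\mathcal L_k$ have been defined.

- An *island* is a nonempty subset of $\mathcal R_k$ with $d_k$-diameter at most $30$ whose $d_{k+1}$-distance from the rest of $\mathcal R_k$ exceeds $10$.
- A point of $\mathcal R_k$ that lies in no island is *crowded*.
- In each island that meets $\mathcal L_k$, the first point of $\mathcal L_k$, in a fixed ordering of the sites, is its *leader*.

Let $\mathcal R_{k+1}$ consist of the crowded points and the leaders. Let $\mathcal L_{k+1}$ consist of the crowded points and those leaders for which a new independent coin, attached to the site, succeeds. The probability of success is $2\epsilon_k$, where

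$$\epsilon_k=(63h_k)^2\Lambda_k^{-2-2\alpha}.$$

By induction, membership of $y$ in $\mathcal R_k$ or $\mathcal L_k$ depends only on the coins in $B_k(y,12)$.

Let $p_k$ and $\bar p_k$ be the largest probabilities that a given box of level $k$ meets $\mathcal L_k$ and $\mathcal R_k$, respectively. Suppose that $y\in B_{k+1}(z)$ is crowded. Then $\mathcal R_k\cap B_k(y,30)$ is not an island, so $B_{k+1}(z,12)$ contains two points of $\mathcal R_k$ at $d_k$-distance greater than $30$. Cover this region by $C\Lambda_k^2$ boxes of level $k$. Boxes containing two such points depend on disjoint sets of coins. Also, each box contains at most one leader. Consequently

$$p_{k+1}\le Ch_k^2\Lambda_k^{-2\alpha}p_k+C\Lambda_k^4\bar p_k^2,\qquad
\bar p_{k+1}\le C\Lambda_k^2p_k+C\Lambda_k^4\bar p_k^2.\tag{13}$$

By the choice of $\gamma$, the quantities $h_k^2\Lambda_k^{-\alpha}$, $\Lambda_k^{4+\alpha}r_k^{-\alpha/2}$ and $\Lambda_k^{2+\alpha}r_k^{-\alpha/4}$ tend to zero uniformly in $k$ as $r_0\to\infty$. For large $r_0$, (13) therefore propagates the bounds

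$$p_k\le r_k^{-\alpha},\qquad\bar p_k\le r_k^{-3\alpha/4}.\tag{14}$$

They hold at $k=0$ if $\kappa\le\kappa_0:=r_0^{-\alpha}/[12(2r_0+1)^2]$.

The boxes $B_j(y)$ with $y\in\mathcal R_j$ have the geometry required by the annulus bound. If $y$ is crowded, its box lies in $B_{j+1}(y)$, and $y\in\mathcal R_{j+1}$. Thus every box of level at most $k$ lies either in a box of level $k$ or in a box belonging to an island of some level $j<k$. Within a fixed layer, the boxes of one such island lie in a square of radius $31r_j$, centred at the projection of a point of the island. Two islands that reach the same layer are close in the perpendicular direction, so these centres are more than $10r_{j+1}$ apart.

We now compare the model with this random environment. Let $X^{\rm in}$ and $X^{\rm out}$ be disjoint sets of sites, with the complement of $X^{\rm out}$ finite. Consider (1) with $X^{\rm in}$ locked and $\varphi=0$ on $X^{\rm out}$. Let $O=\cos m\varphi_x$, where $x\in X^{\rm in}$ and $m$ is an integer. Denote by $\mathcal M_k$ the system with no interlayer coupling and with these constraints:

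- $B_j(y)$ is rigid for $j\le k$ and $y\in\mathcal R_j$;
- $B_k(y)$ is locked for $y\in\mathcal L_k$;
- the sites within $d_k$-distance $4$ of $X^{\rm in}$ form a locked set;
- $\varphi=0$ within $d_k$-distance $4$ of $X^{\rm out}$.

We claim that for every $k$

$$\langle O\rangle\le\mathbb E\,\langle O\rangle_{\mathcal M_k}.\tag{15}$$

For $k=0$, thin the interlayer factors with $\epsilon=2\kappa$, regarding each as a function of $n(\varphi_y-\varphi_{y+e_3})$. Then add the remaining constraints of $\mathcal M_0$.

For the induction step, fix $\mathcal M_k$. Consider a leader $y$ at $d_{k+1}$-distance greater than $2$ from $X^{\rm in}\cup X^{\rm out}$. Lock the block $B_k(y,31)$, which contains all the level-$k$ boxes of its island. Let $I$ be the set of layers of this block, so that $|I|\le63h_k$. In each layer $l\in I$, make the contour $\|x_\parallel-y_\parallel\|=r_{k+1}$ rigid, and call its angle $\psi_l$. These operations can only increase $\langle O\rangle$.

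The cylinder bounded by these contours lies in $B_{k+1}(y)$. It is disjoint from the other cylinders, from all level-$k$ boxes outside the island, and from the constrained neighbourhoods of $X^{\rm in}$ and $X^{\rm out}$. An inclusion that crosses a contour simply takes the angle of that contour. Given the $\psi_l$, the inside of the cylinder is therefore independent of the outside. Its layers interact only through the central lock.

Let $A_l$ be the coefficients of the annulus in layer $l$. The characters that are trivial on the locked configurations form the lattice

$$\Gamma=\Big\{\mathbf m\in(n\mathbb Z)^I:\ \sum_lm_l=0\Big\}.$$

Integrating out the inside of the cylinder thus gives, up to a constant, the factor

$$F_y(\psi)=\sum_{\mathbf m\in\Gamma}e^{i\mathbf m\cdot\psi}\prod_{l\in I}A_l(m_l).\tag{16}$$

A nonzero element of $\Gamma$ has at least two nonzero entries. This is the origin of the threshold $n^2\eta=2$. With $\tau=\Lambda_k^{-1-\alpha}$, the bound (12) for $q=n$ gives

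$$|F_y-1|\le(1+\tau)^{|I|}-1-|I|\tau\le(|I|\tau)^2\le\epsilon_k.$$

Moreover, $F_y$ depends only on the forms $n(\psi_l-\psi_{l'})$. We may therefore thin all these factors simultaneously. Afterwards each cylinder can be regarded as rigid, and it is locked only if its coin succeeds.

Every remaining constraint is implied by those of $\mathcal M_{k+1}$. The cylinders lie in the level-$(k+1)$ boxes of their leaders. The lock at a crowded point lies in the new locked box at that point. The locks of an island whose leader was too close to $X^{\rm in}$ or $X^{\rm out}$ lie within $d_{k+1}$-distance $4$ of that set. Ginibre's inequality completes the proof of (15).

We first apply (15) to the correlations. For $q\in\{1,n\}$, let $M_k=\langle\cos q\varphi_0\rangle$ in the model (1), with $\varphi=0$ on $\{x:d_k(0,x)\ge1\}$. To bound $M_{k+1}$, lock the boundary of $B_k(0)$, and call its angle in layer $l$ $\theta_l$. Rotating each layer by $\theta_l$ leaves all the interactions inside the box unchanged. The inner partition function is therefore independent of these angles, and the conditional mean of $e^{iq\varphi_0}$ is $M_ke^{iq\theta_0}$. Hence

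$$M_{k+1}\le M_k\,\langle\cos q\theta_0\rangle.$$

The last expectation is of the type in (15), with $X^{\rm in}=B_k(0)$ and $X^{\rm out}=\{x:d_{k+1}(0,x)\ge1\}$.

By (14), the probability that $\mathcal R_k$ meets $B_{k+1}(0,2)$ is at most $C\Lambda_k^2\bar p_k\le\Lambda_k^{-1-\alpha}$. Otherwise the only relevant lock in $\mathcal M_k$ is $B_k(0,5)$. Enlarge it laterally to radius $31r_k$. The annulus bound then applies in each of its layers, and

$$\langle\cos q\theta_0\rangle_{\mathcal M_k}\le\frac{\sum_{\mathbf m\in q\delta_0+\Gamma}\prod_lA_l(m_l)}{\sum_{\mathbf m\in\Gamma}\prod_lA_l(m_l)}\le Ch_k\Lambda_k^{-q^2\sigma/2}.$$

Here the denominator is at least one. For $q=1$, every term of the numerator has $m_0\ne0$ and its other entries in $n\mathbb Z$. For $q=n$, all entries lie in $n\mathbb Z$ and at least one is nonzero.

Since $q^2\sigma/2\le1+\alpha$, the exceptional probability is absorbed in the same bound. Multiplying over the levels, and using $K=O(\log\log r_K)$, we obtain

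$$M_K\le r_K^{-q^2\sigma/2+o(1)}.\tag{17}$$

By the comparison inequality, $M_K$ bounds $|\langle e^{iq\varphi_0}\rangle|$ under arbitrary boundary conditions. So $\langle e^{in\varphi_0}\rangle$ vanishes in every Gibbs state, and

$$G_q(x)\le M_K^2\qquad\text{whenever }d_K(0,x)\ge2.$$

Taking the largest $K$ with $2r_K\le\|x_\parallel\|$ gives $G_q(x)\le\|x_\parallel\|^{-q^2\sigma/(1+\gamma)+o(1)}$. This proves (5), because we may choose $\ell$ large, $\sigma$ close to $\eta$ and $\gamma$ small. Taking instead the largest $K$ with $2h_K\le|x_3|$, and using $\log r_K\ge(1+\gamma)^K\log r_0$, gives the first bound in (6).

We next apply (15) to the helicity modulus. With parallel period $N$, let $K$ be the largest level with $r_K\le N/100$, and put $H=20h_K$. Then $H\le(\log N)^C$ for large $N$. Take $X^{\rm in}=\{x_3=0\}$ and $X^{\rm out}=\{|x_3|\ge H\}$.

If $\mathcal L_K$ has no point with $|x_3|\le H$, the central layers of $\mathcal M_K$ can be rotated freely. Then $\langle O\rangle_{\mathcal M_K}=0$ for $m\ne0$. The opposite event has probability at most $C\Lambda_K^2p_K\le e^{-1}$. By Ginibre's inequality, the angle difference $\delta$ between two rigid layers at distance $H$ therefore satisfies

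$$\langle\cos m\delta\rangle\le e^{-1}\qquad(m\ne0).\tag{18}$$

On the periodic cube, move the whole twist $\vartheta=Nu$ to one gap between layers, and regard $\vartheta$ as an additional angle. The enlarged system is ferromagnetic. Its correlations $\langle\cos m\vartheta\rangle$ are the Fourier coefficients of the twisted partition function, divided by the coefficient at $m=0$. Since they are nonnegative,

$$\Upsilon_\perp\le N^{-1}\sum_mm^2\langle\cos m\vartheta\rangle.$$

Make rigid the two layers adjoining this gap, and every $H$-th layer. Then $\vartheta$ is a sum of independent symmetric increments, and at least $N/H-2$ of them obey (18). The increment across the twisted gap has density proportional to $e^{\kappa N^2\cos n\delta}$, so

$$\sum_mm^2\langle\cos m\delta\rangle=\frac{n^2\kappa N^2e^{\kappa N^2}}{I_0(\kappa N^2)}\le CN^3.$$

It follows that $\Upsilon_\perp\le CN^2e^{-N/H}$, which completes (6).

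It remains to show that the phase occupies an interval of temperatures. For $n\ge3$,

$$\rho(\beta_{KT})=\frac2\pi<\frac9{4\pi}\le\frac{n^2}{4\pi},$$

so (11) holds at $\beta_{KT}$ for some $\ell$. For fixed $\ell$, $\bar\rho_\ell$ is continuous in $\beta$, so (11) also holds at some $\beta_1>\beta_{KT}$. Comparing (8) with the upper bound just derived gives $\eta(\beta_1)\ge1/(2\pi\bar\rho_\ell)>2/n^2$. Hence

$$\beta_n^*=\inf\{\beta\ge\beta_{KT}:\ n^2\eta(\beta)\le2\}$$

is finite and larger than $\beta_{KT}$. This completes (C). By strict monotonicity of $\eta$, statement (B) applies at every $\beta>\beta_n^*$.

The upper bounds obtained at any $\beta_1<\beta_n^*$ extend to all smaller $\beta$ by Ginibre's inequality. A single $\kappa_0$ therefore gives a decoupled algebraic phase on the whole interval $[\beta_{KT},\beta_1]$. Note also that for $\ell=1$, condition (11) reads $\beta<n^2/4\pi$. For $n^2>4\pi\beta_{KT}$, the existence of the phase thus follows with the lower bound of Ref. [14] alone. The recent preprints [15,16,22] are needed for the remaining values of $n$, the sharp exponents and the exact location of the transition.

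In summary, for every $n\ge3$ and sufficiently weak coupling, the model has a disordered phase, a decoupled algebraic phase, and a phase with $n$-state long-range order. As $\kappa\to0$, the two boundaries of the decoupled algebraic phase tend to $\beta_{KT}$ and $\beta_n^*$. For $n=1,2$, any positive coupling produces long-range order at every $\beta\ge\beta_{KT}$, so no intermediate phase survives in this limit. In the range $1<n^2\eta<2$, where the criterion of Ref. [5] predicts decoupling, interlayer correlations decay no faster than a power.

Some questions remain open. For $1\le n^2\eta<2$ we have excluded decoupling in the sense of (6), but have not in general proved long-range order. We have not proved that $\Upsilon_\perp$ stays positive in case (B). We have also not determined the nature of the transitions at fixed $\kappa>0$.
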